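\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cM}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\br}{\mathbf r}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Stable polygons beyond the K\"ahler cone]
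{Stable Polygons and Symplectic Structures on $\Mb_{0,n}$ beyond the K\"ahler Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu identified $\Mb_{0,n}$ with a moduli space $\fM_{\br,\ve}$ of stable polygons, and proposed to find its K\"ahler cone from the symplectic forms attached to the lengths $(\br,\ve)$. We extend the identification to a cone of lengths which accounts for every symplectic form in the deformation class of the K\"ahler forms. We then show that these forms reach beyond the K\"ahler cone. If the F-conjecture fails for $m$ points, then for every $n\ge m+3$ one of them has negative area on a complex curve. By Alexeev's counterexample this happens for all large $n$, and it happens inside Hu's original range of lengths. We also find the lengths of the Weil--Petersson class. They lie in Hu's range exactly when $n\le 11$.
\end{abstract}

\maketitle

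{\footnotesize\tableofcontents}

\section{Introduction}

The moduli space $\Mb_{0,n}$ of stable pointed rational curves is both a projective variety and a symplectic manifold, and each structure singles out an open cone in its second cohomology. Hu \cite{Hu} linked the two by Euclidean geometry. Given side lengths $\br=(r_1,\dots,r_n)$, he resolves each set $J$ of parallel sides of a polygon in $\R^3$ by a bubble polygon, whose closing side has length $\sum_{j\in J}r_j-\epsilon_J$. His main theorem says that the resulting space $\fM_{\br,\ve}$ of stable polygons is biholomorphic to $\Mb_{0,n}$ whenever $0<\epsilon_J<2\min_{j\in J}r_j$. The lengths determine a cohomology class. Hu expected that the symplectic forms in these classes would trace out the K\"ahler cone \cite[Remark 6.6, Problem 9.3]{Hu}, and that the Weil--Petersson class would be among them.

\smallskip
This leaves two questions. {\sl Which classes are carried by stable polygons? Does the existence of the symplectic form detect the K\"ahler cone?}

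\smallskip
We first describe the lengths that we allow. Let $n\ge5$, $[n]=\{1,\dots,n\}$ and $r_J=\sum_{j\in J}r_j$. Let $\cP_n$ be the vector space of pairs $(\br,\ve)$, where $\br\in\R^n$ and $\ve=(\epsilon_J)$ is indexed by the nonempty proper subsets of $[n]$, such that
\[
\epsilon_J=0\ \text{ for } |J|\le2,\qquad\text{and}\qquad
\ell_J:=r_J-\epsilon_J\ \text{ satisfies }\ \ell_J=\ell_{J^c}.
\]
We think of $\ell_J$ as the length of a diagonal. Following \cite[4.6]{Hu}, call $(\br,\ve)$ {\it legal} if all $r_i>0$ and $0<\epsilon_J<2\min_{j\in J}r_j$ whenever $|J|\ge3$ and $r_J\le r_{J^c}$. The parameter cone of \cite[\S9]{Hu} consists of legal points. Put
\begin{equation}\label{theta}
\Theta(\br,\ve)=\sum \ell_J\,\Delta_J-\sum_i r_i\,\psi_i\ \in H^2(\Mb_{0,n},\R),
\end{equation}
where the first sum runs over the boundary divisors $\Delta_J=\Delta_{J^c}$. This is the class of the $\ve$-blowup of the ordinary polygon space (Proposition \ref{blowup}).

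A symplectic form on $\Mb_{0,n}$ will be called {\it admissible} if a path of symplectic forms, of varying class, joins it to a K\"ahler form. We compare three open cones in $\cP_n$:
\begin{itemize}
\item $\cK_n$, where $\Theta(\br,\ve)$ contains a K\"ahler form;
\item $\cS_n$, where $\Theta(\br,\ve)$ contains an admissible symplectic form;
\item $\cF_n$, where for each partition of $[n]$ into four nonempty parts
\begin{equation}\label{quad}
q(A,B,C,D):=\ell_{A\cup B}+\ell_{A\cup C}+\ell_{B\cup C}-\ell_A-\ell_B-\ell_C-\ell_D>0.
\end{equation}
\end{itemize}

The first theorem extends Hu's construction to all the lengths that matter.

\begin{thm}\label{A} {\rm (\S\S 3 and 4)}
For every $(\br,\ve)\in\cF_n$, legal or not, stable polygons with these lengths form a compact complex manifold $\fM_{\br,\ve}$, biholomorphic to $\Mb_{0,n}$. The map $\Theta$ is a linear isomorphism, and
\[
\cK_n\subset\cS_n\subset\cF_n .
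\]
Thus the class of any admissible symplectic form comes from exactly one $(\br,\ve)\in\cF_n$. Up to scale, the Weil--Petersson class comes from
\[
r_i=\frac{n-3}{2},\qquad \epsilon_J=\binom{|J|-1}{2},
\]
and these lengths are legal if and only if $n\le11$.
\end{thm}

The equality $\cK_n=\cF_n$ is the F-conjecture for $n$ points \cite{KMc,GKM}. Let $n_0$ be the least $n$ for which it fails. Keel--McKernan \cite{KMc} and Fedorchuk--Mellit \cite{FM} proved that $n_0\ge9$. In a recent preprint, Alexeev \cite[Corollary 1.2]{Al} proved that $n_0$ is finite. Our main result is the following.

\begin{thm}\label{B} {\rm (\S\S 5, 6 and 7)}
\begin{enumerate}
\item If $n<n_0$, then $\cK_n=\cS_n=\cF_n$.
\item If $n\ge n_0+3$, then $\cS_n$ is not contained in the closure of $\cK_n$. That is, some $\fM_{\br,\ve}$ carries an admissible symplectic form of class $\Theta(\br,\ve)$ which has negative area on a complex curve.
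\item Let $n\ge 2n_0+4$. Let $\br^0$ be any positive vector with $r^0_J\ne r^0_{J^c}$ for all $J$, and $r^0_J<r^0_{J^c}$ for $|J|=2$. Then the lengths in {\rm(2)} can be taken legal, with $\br$ arbitrarily close to $\br^0$ and with $\epsilon_J$ arbitrarily small for all $J$ such that $r_J<r_{J^c}$.
\end{enumerate}
\end{thm}

So for large $n$ the symplectic geometry of stable polygons does not detect the K\"ahler cone, even near the regular polygon. Alexeev's theorem is used only to know that $n_0$ is finite.

The difficulty in (2) is that we have no description of the walls of $\cK_{n_0}$ inside $\cF_{n_0}$. Such a wall might be curved, and the volume might vanish along it. Our method needs no description. We double three of the marked points. In the larger moduli space we find two hypersurfaces which are negative on the ray dual to the wall, and on whose intersection a meromorphic form $\zeta\,df/f$ loses its poles. The differential of this form supplies the nondegeneracy that a K\"ahler form loses at the wall.

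We do not decide whether $\cS_n=\cF_n$ for all $n$. This question and the other limits of Theorem \ref{B} are stated in \S7.

\smallskip
The paper is arranged as follows. Section 2 collects known facts. Section 3 constructs $\fM_{\br,\ve}$ on the whole of $\cF_n$, and Section 4 shows that the inequalities \eqref{quad} are necessary. These two sections use standard methods. Section 5 selects a wall of the K\"ahler cone and constructs the two hypersurfaces. Section 6 constructs the symplectic form, and Section 7 deduces Theorem \ref{B}.

\smallskip
We rely on the theory of ordinary polygons \cite{Kl,KM}; see \cite{MM} for recent work on their birational geometry. The degrees of polygon classes on F-curves appear in \cite{AS}, and the notation \eqref{theta} is standard in work on the F-conjecture. The use of a minimal counterexample follows \cite{KMc}. Symplectic and K\"ahler cones have been compared by Dr\u aghici \cite{Dr} and Li--Usher \cite{LU} for surfaces, by Wilson \cite{Wi} for Calabi--Yau threefolds, and by Cho \cite{Cho}. In particular, Li and Usher cross walls defined by curves of negative square, and the idea of adding the real part of a holomorphic $2$-form is found in \cite{Dr}. We glue potentials in the manner of Demailly and P\u aun \cite{DP}.

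\section{Ordinary polygons and stable curves}

\begin{say}\label{ordinary}
Let $\br\in\R^k_{>0}$, with each $r_i$ less than the sum of the others. Let $M_\br$ be the space of closed polygons in $\R^3$ with these side lengths, up to rigid motion. A polygon is {\it generic} if no two sides point in the same direction. Taking the directions of the sides in $S^2=\PP^1$ gives a bijection from generic polygons to $\cM_{0,k}$ (\cite{Kl,KM}, \cite[Lemma 4.2]{Hu}).

Call $J$ {\it short} if $r_J<r_{J^c}$ and {\it long} if $r_J>r_{J^c}$. We say that $\br$ is {\it off the walls} if each $J$ is short or long. Then $M_\br$ is a compact manifold with a K\"ahler form $\omega_\br$. The length of a diagonal generates a circle action by bending \cite{KM}. We scale $\omega_\br$ so that the area of a space of quadrangles is the length of the range of a diagonal. For sides $a\ge b\ge c\ge d$ this area is
\begin{equation}\label{area}
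c+d-\max(a-b,\,c-d)=\min(2d,\ b+c+d-a).
\end{equation}
\end{say}

\begin{say}\label{curves}
A point of $\Mb_{0,n}$ has a dual tree. Each vertex of the tree partitions the labels into at least three sets, its {\it branches}. For disjoint sets $A,B$ of at least two labels each, let $\Delta(A|B)$ be the sum of the $\Delta_J$ with $A\subset J$ and $B\subset J^c$. This notation is compatible with pullback by forgetful maps.

By \cite{Ke}, the $\Delta_J$ span $H^2(\Mb_{0,n},\R)$, which has dimension $2^{n-1}-1-\binom n2$. In particular, K\"ahler classes are the same as ample real divisor classes.

A partition $(A,B,C,D)$ of the labels defines an {\it F-curve} $F\cong\Mb_{0,4}$, by attaching fixed tails to a varying four-pointed curve. These curves span $H_2(\Mb_{0,n},\R)$. The number $\Delta_J\cdot F$ is $1$ if $J$ is a union of two parts, $-1$ if $J$ or $J^c$ is a part, and $0$ otherwise. The number $\psi_i\cdot F$ is $1$ if $\{i\}$ is a part, and $0$ otherwise \cite{KMc,GKM}. Hence
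\begin{equation}\label{degree}
\Theta(\br,\ve)\cdot F=q(A,B,C,D).
\end{equation}
The integral class $\kappa=\sum\psi_i-\sum\Delta_J$ is ample and has degree $1$ on every F-curve. The Weil--Petersson class is a positive multiple of $\kappa$ \cite{Wo}.
\end{say}

\begin{say}\label{cross}
Write $\langle a,b,c,d\rangle$ for the position of $x_d$ in the coordinate with $x_a=\infty$, $x_b=0$, $x_c=1$. It is a morphism $\Mb_{0,n}\to\PP^1$, with divisor of zeros $\Delta(ac|bd)$ and divisor of poles $\Delta(ad|bc)$. The cross-ratios together embed $\Mb_{0,n}$ in a product of lines \cite{GHP}.

They also give local coordinates at any point, as follows. At a vertex with $k$ branches, choose labels $a_1,\dots,a_k$, one in each branch, and take $\langle a_1,a_2,a_3,a_j\rangle$ for $j\ge4$. At an edge, consider the branches at its two ends which lead away from it. Choose labels in two of them at each end, and take a cross-ratio of these four labels which vanishes at the point. The functions of the second kind are local equations of the boundary divisors through the point. Those of the first kind are coordinates on the intersection of these divisors.
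\end{say}

\begin{say}\label{compact}
We regard tangent spaces as complex vector spaces, and write $\theta[v]=\theta(v,iv)$ for a real $2$-form $\theta$. This depends only on the $(1,1)$-part of $\theta$. Inequalities between forms refer to $\theta[v]$. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

For a nef class $L$ on a projective manifold, a {\it null class} of $L$ is a nonzero $\gamma$ in the closed cone of curves $\NE$ with $L\cdot\gamma=0$. We use two consequences of compactness.
\begin{enumerate}
\item If $E$ is positive on all null classes of $L$, then $L+cE$ is ample for all small $c>0$. This follows from Kleiman's criterion.
\item Let $\omega\ge0$, and let $\beta$ be a continuous $(1,1)$-form with $\beta[v]>0$ whenever $v\ne0$ and $\omega[v]=0$. Then $M\omega+\beta>0$ for large $M$.
\end{enumerate}
\end{say}

\section{Moduli spaces $\fM_{\br,\ve}$ beyond the legal range}

\begin{lem}\label{lengths}
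The map $\Theta\colon\cP_n\to H^2(\Mb_{0,n},\R)$ is an isomorphism. If $(\br,\ve)\in\cF_n$, then all $\ell_J$ are positive, $\epsilon_J>0$ for $|J|\ge3$, and
\[
\ell_{A_1}<\ell_{A_2}+\dots+\ell_{A_k}
\]
for every partition $(A_1,\dots,A_k)$ of $[n]$ with $k\ge4$.
\end{lem}

\begin{proof}
For disjoint nonempty $A,B$ with $A\cup B\ne[n]$, put $s(A,B)=\ell_A+\ell_B-\ell_{A\cup B}$. This vanishes when $A$ and $B$ are singletons, and
\begin{equation}\label{rec}
s(A,B\cup C)=s(A,B)+s(A,C)+q(A,B,C,D).
\end{equation}
Suppose that $\Theta(\br,\ve)=0$. Then $q=0$, so $s=0$ by induction, and $\ell_J=r_J$ for all $J$. The symmetry of $\ell$ gives $2r_i=r_{[n]}$ for all $i$. Hence $\br=0$ and $\ve=0$. Since $\dim\cP_n=2^{n-1}-1-\binom n2$, the map $\Theta$ is an isomorphism.

Now let $q>0$. By \eqref{rec} we have $s(A,B)\ge0$, strictly when $|A\cup B|\ge3$. This gives $\epsilon_J>0$ for $|J|\ge3$. It also gives the last assertion, because $\ell_{A_1}=\ell_{A_2\cup\dots\cup A_k}$. Finally, $2\ell_A=s(A,B)+s(A,C)>0$ for any partition $(A,B,C)$ of $[n]$. By symmetry this covers all $\ell_J$.
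\end{proof}

\begin{defn}
Let $(\br,\ve)\in\cF_n$. A {\it stable polygon} consists of a tree with leaves labeled by $[n]$ and inner vertices of valence at least three, together with a generic polygon at each vertex of valence at least four. The polygon at a vertex with branches $A_1,\dots,A_k$ has side lengths $\ell_{A_1},\dots,\ell_{A_k}$. The set of stable polygons is denoted by $\fM_{\br,\ve}$.
\end{defn}

Triangles have no moduli and are omitted. In \cite{Hu}, the parallel sides that produce a bubble have total length $r_J$, while the closing side of the bubble has length $\ell_J$. Here both have length $\ell_J$. This change is what removes the upper bound on $\epsilon_J$.

Any four labels define a cross-ratio $\fM_{\br,\ve}\to\PP^1$. If they lie in four different branches at some vertex, it is the cross-ratio of the directions of the four sides. Otherwise an edge separates them in pairs, and the value is $0$, $1$ or $\infty$, as for stable curves.

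\begin{prop}\label{iso}
For $(\br,\ve)\in\cF_n$, the cross-ratios map $\fM_{\br,\ve}$ bijectively onto a compact complex submanifold of a product of lines, and this submanifold is $\Mb_{0,n}$.
\end{prop}

\begin{proof}
By Lemma \ref{lengths} and \ref{ordinary}, the polygons allowed at a vertex of valence $k$ correspond bijectively to the points of $\cM_{0,k}$. So stable polygons with a given tree correspond to stable curves with that dual tree. This bijection preserves cross-ratios. Now apply \ref{cross}.
\end{proof}

Hu's isomorphism also takes directions of sides. So where both models are defined, they are identified by matching the configurations of directions, polygon by polygon.

\begin{say}\label{flat}
Let $\br$ be positive and off the walls, with all pairs short. (Pairs are always short on $\cF_n$, since $r_{J^c}-r_J=\epsilon_{J^c}>0$ for $|J|=2$.) There is a morphism $\pi_\br\colon\Mb_{0,n}\to M_\br$ which retains the unique component whose branches are all short \cite{Ka,Hu}. Let $(\br,\ve^0)\in\cP_n$ be the point with $\ell_J=\min(r_J,r_{J^c})$. Thus $\epsilon^0_J=0$ for short $J$.
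\end{say}

\begin{prop}\label{blowup}
For $\br$ as in \ref{flat} and $(\br,\ve)\in\cP_n$,
\[
\Theta(\br,\ve)=\pi_\br^*[\omega_\br]-\sum_{J\ \mathrm{short},\ |J|\ge3}\epsilon_J\,\Delta_J .
\]
\end{prop}

\begin{proof}
By \eqref{theta} it suffices to treat $\ve=\ve^0$. Take an F-curve whose parts have total lengths $a\ge b\ge c\ge d$. If $a>b+c+d$, then $\pi_\br$ contracts it, and $q=0$. Otherwise $\pi_\br$ maps it isomorphically onto the space of quadrangles with sides $a,b,c,d$. In that case
\[
q=(c+d)+(b+d)+\min(a+d,b+c)-(a+b+c+d),
\]
which equals \eqref{area}.
\end{proof}

\begin{prop}\label{wp}
The class $\kappa$ has lengths $r_i=(n-3)/2$ and $\epsilon_J=\binom{|J|-1}{2}$. They are legal if and only if $n\le11$.
\end{prop}

\begin{proof}
These lengths give $\ell_J=\frac12|J|\,|J^c|-1$. The first term contributes $0$ to $q$ and the second contributes $1$. So the class is $\kappa$.

With $k=\lfloor n/2\rfloor$, legality means $\binom{k-1}{2}<n-3$. This holds for $5\le n\le11$. For $k\ge6$ we have $\binom{k-1}{2}\ge2(k-1)\ge n-3$.
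\end{proof}

\begin{rem}
In \cite[Problem 9.3]{Hu} the vector $\br$ is confined to one chamber, so that the short sets are fixed. Such lengths cannot fill the K\"ahler cone for any $n\ge6$. Indeed, the nef class $\psi_i$ has $\ell_J=|J|/2$ for $i\notin J$, $|J|\le n-2$, and $r_i=(n-3)/2$. For small $\delta>0$, the set $\{1,2,3\}$ is therefore long for the K\"ahler class $\psi_1+\delta\kappa$ and short for $\psi_n+\delta\kappa$.
\end{rem}

\section{Quadrangles and symplectic forms}

We use three standard properties of genus zero Gromov--Witten invariants \cite{FO,LT}. They are constant along paths of symplectic forms. They are computed by the moduli space itself when it consists of embedded unobstructed spheres. A nonzero class with a nonzero invariant has positive area.

\begin{prop}\label{gw}
An admissible symplectic form has positive area on every F-curve.
\end{prop}

\begin{proof}
Let $F$ be an F-curve. Since $\kappa\cdot F=1$, an unmarked genus zero stable map in the class of $F$ has irreducible domain and is birational onto its image $\Gamma$.

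For each part $A$ with $|A|\ge2$ we have $\Delta_A\cdot\Gamma=-1$, so $\Gamma\subset\Delta_A$. These divisors meet in $\Mb_{0,4}\times T$, where $T=\prod_A\Mb_{0,|A|+1}$. The projection to a factor of $T$ is the restriction of a forgetful map which kills the class of $F$, so it contracts $\Gamma$. Hence $\Gamma=\Mb_{0,4}\times\{\text{point}\}$.

Along $\Gamma$ the tangent bundle has a filtration with quotients $\cO(2)$, $\cO$ and $\cO(-1)$, so its $H^1$ vanishes. The moduli space is thus $T$, and it is unobstructed. The one-point invariant with insertion $\kappa^{1+\dim T}$ equals $\int_{\Mb_{0,4}\times T}\kappa^{1+\dim T}>0$.
\end{proof}

By \eqref{degree} this gives $\cS_n\subset\cF_n$. Together with \S3, it proves Theorem \ref{A} and Theorem \ref{B}(1).

\section{Walls of the K\"ahler cone}

Let $I$ be a set of $m\ge5$ labels. Put $X=\Mb_{0,I}$, with interior $X^\circ$ and boundary $\partial X$.

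\begin{defn}
A nef class $L$ on $X$ is {\it good} if it is ample on every boundary divisor, and five labels can be named $0,1,2,3,4$ so that $\Delta(01|234)$ and $\Delta(02|134)$ are positive on every null class of $L$.
\end{defn}

If $L$ is nef and ample on $\Delta_J$, then $L+\delta\Delta_J$ is nef for small $\delta>0$. To see this, consider separately the curves that lie in $\Delta_J$ and those that do not. So for a nef class $L$ which is ample on every boundary divisor,
\begin{equation}\label{nonneg}
\Delta_J\cdot\gamma\ge0\quad\text{for all $J$ and all null classes $\gamma$ of $L$.}
\end{equation}

\begin{lem}\label{wall}
If $m=n_0$, then $X$ has a good class which is not ample.
\end{lem}

\begin{proof}
The open convex cone $\cK_m$ is a proper subset of $\cF_m$, so its boundary meets $\cF_m$. In the boundary of an open convex set, the points with a unique supporting hyperplane are dense. Choose such a point in $\cF_m$, and let $L$ be its class. Then $L$ is nef, and its null classes are the positive multiples of one class $\gamma$.

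A boundary divisor is a product of two spaces $\Mb_{0,k}$ with $k<m$. The restriction of $L$ is a sum of classes from the two factors, each positive on F-curves. By the minimality of $m$, it is ample. So \eqref{nonneg} holds.

Since $\gamma\ne0$, we have $\Delta_J\cdot\gamma>0$ for some $J$. Take $a,b\in J$ and $c,d\notin J$. As $\Delta(ab|cd)$ is linearly equivalent to $\Delta(ac|bd)$, there is $J'$ with $a,c\in J'$, $b,d\notin J'$ and $\Delta_{J'}\cdot\gamma>0$. The sets $J,J'$ cut $I$ into four nonempty pieces, one of which has at least two elements. Passing to complements if necessary, we may choose
\[
0\in J\cap J',\qquad 1\in J\setminus J',\qquad 2\in J'\setminus J,\qquad 3,4\notin J\cup J'.
\]
Then $\Delta_J$ occurs in $\Delta(01|234)$ and $\Delta_{J'}$ occurs in $\Delta(02|134)$. Now use \eqref{nonneg}.
\end{proof}

Fix a good class $L$ for the rest of this section and the next. Let $\omega_{FS}$ be the Fubini--Study form of area one on $\PP^1$, and put
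\[
f=\langle1,2,0,3\rangle,\qquad
\varpi=f^*\omega_{FS}=\frac{i}{2\pi}\,\frac{df\wedge d\bar f}{(1+|f|^2)^2}.
\]

\begin{lem}\label{rep}
There are a closed real $(1,1)$-form $\vartheta$ in the class $L$, a number $\lambda>0$ and a compact set $K\subset X^\circ$ such that $\vartheta>0$ outside $K$ and $\vartheta+\lambda\varpi>0$ on $X$.
\end{lem}

\begin{proof}
The class of $\varpi$ is $\Delta(01|23)$, which contains $\Delta(01|234)$. By \eqref{nonneg} it is positive on the null classes of $L$. By \ref{compact}(1) there are $\lambda>0$ and a form $\vartheta_0$ in $L$ with $\vartheta_0+\lambda\varpi>0$.

A class which is K\"ahler on each component of a compact analytic subset has a representative which is positive near that subset \cite[Proposition 3.3]{DP}. So there is a smooth function $\varphi_1$ with $\vartheta_0+dd^c\varphi_1>0$ on an open set $V\supset\partial X$.

Let $\sigma$ be the section defining $\partial X$, and put $\varphi_2=\delta\log\|\sigma\|^2+C$. Choose $\delta>0$ so small that $\vartheta_0+dd^c\varphi_2+\lambda\varpi>0$ on $X^\circ$. Then choose $C$ so large that $\varphi_2>\varphi_1+1$ on $X\setminus V$. A regularized maximum $\varphi_3$ of $\varphi_1$ and $\varphi_2$ is smooth, equals $\varphi_1$ near $\partial X$, and equals $\varphi_2$ near $X\setminus V$. Take $\vartheta=\vartheta_0+dd^c\varphi_3$.
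\end{proof}

\begin{say}\label{double}
We now add marked points. Let $N\supset I$ be a set of $n\ge m+3$ labels, partitioned into sets $P_i\ni i$ for $i\in I$, with
\[
P_0=\{0,0'\},\qquad P_1=\{1,1'\},\qquad P_2=\{2,2'\}.
\]
The other $P_i$ are arbitrary. Let $Y=\Mb_{0,N}$ and let $p\colon Y\to X$ be the forgetful map. We keep the names $f$ and $\varpi$ for their pullbacks to $Y$.

Let $Z$ be the intersection of the divisors $\Delta_{P_i}$ with $|P_i|\ge2$. It is the product of $X$ and the moduli spaces of the tails, and $p|_Z$ is the projection to $X$. Fixing the tails gives a section $\iota\colon X\to Z$ of $p$.

Call a set of four labels {\it special} if two of them lie in the same $P_i$. Cross-ratios of special sets are constant on $\iota(X)$. Choose a cross-ratio $c_Q$ for each special set $Q$, and put
\begin{equation}\label{omega0}
\omega_0=\omega'+\sum_{Q\ \mathrm{special}}c_Q^*\omega_{FS},
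\qquad \Lambda=[\omega_0]+p^*L .
\end{equation}
Here $\omega'$ is any smooth closed semipositive $(1,1)$-form on $Y$, possibly zero. The class $\Lambda$ is nef.
\end{say}

\begin{lem}\label{kernel}
Let $v\in T_yY$ be nonzero, with $\omega_0[v]=0$. Then $dp(v)\ne0$. If $p(y)\in X^\circ$, then $y\in Z$.
\end{lem}

\begin{proof}
The differentials of all special cross-ratios vanish on $v$. Consider the coordinates of \ref{cross} at $y$. The branches used at a given vertex or edge partition $N$. If some $P_i$ meets two of them, we can choose the corresponding coordinates to be special cross-ratios. If not, each of these branches is a union of sets $P_i$, and we can choose all the labels in $I$. So there are coordinates at $y$ each of which is special or factors through $p$. Hence $dp(v)\ne0$.

Suppose that $p(y)\in X^\circ$. At some vertex of the tree of $y$, the labels of $I$ lie in distinct branches. Suppose that some $i'\in P_i$ does not lie in the branch of $i$. Choose $a\in I$ outside the branches of $i$ and $i'$. The special cross-ratios $\langle i,i',a,b\rangle$, for $b\in I\setminus\{i,a\}$, give the positions of the points of $I$ in one coordinate. So $p$ is a holomorphic function of them near $y$, and $dp(v)=0$. This is a contradiction. The branches at this vertex are therefore the sets $P_i$, and $y\in Z$.
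\end{proof}

\begin{say}\label{W}
Consider the special cross-ratios
\[
\zeta_0=\langle0,3,0',4\rangle,\qquad
\zeta_1=\langle1,2,1',3\rangle,\qquad
\zeta_2=\langle2,1,2',3\rangle .
\]
Their divisors of zeros are $\Delta(00'|34)$, $\Delta(11'|23)$ and $\Delta(22'|13)$. So for $j=1,2$, both $\zeta_0$ and $\zeta_j$ vanish on the reduced divisor $E_j$, where
\[
E_1=\Delta(00'11'|234),\qquad E_2=\Delta(00'22'|134).
\]
Therefore
\[
W_j=(\zeta_0,\zeta_j)^*(\text{diagonal of }\PP^1\times\PP^1)-E_j
\]
is an effective divisor on $Y$. On $W_1\cap W_2$ we have $\zeta_1=\zeta_0=\zeta_2$.
\end{say}

\begin{lem}\label{ample}
For all small $c>0$, the classes $\Lambda-cW_1$ and $\Lambda-cW_2$ are ample.
\end{lem}

\begin{proof}
We treat $W_1$; for $W_2$, exchange the labels $1$ and $2$. Let $\beta$ be a null class of $\Lambda$. Every summand in \eqref{omega0} is nef, so each has degree zero on $\beta$. By Lemma \ref{kernel}, the sum of $\omega_0$ and the pullback of a K\"ahler form on $X$ is K\"ahler. Hence $p_*\beta\ne0$, and $p_*\beta$ is a null class of $L$. Since $\zeta_0$ and $\zeta_1$ are special, $W_1\cdot\beta=-E_1\cdot\beta$.

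The divisor $\Delta(01|234)-E_1$ is the pullback of
\[
\Delta_{\{0,1\}}+\Delta_{\{0,0',1\}}+\Delta_{\{0,1,1'\}}
\]
from the space $\Mb_{0,7}$ with labels $0,0',1,1',2,3,4$. The image of $\beta$ in that space is a nonnegative combination of F-curves, because the F-conjecture holds for seven points \cite{KMc}. Take an F-curve that occurs. The labels $0,0'$ lie in the same part, since otherwise a special cross-ratio would have degree one on it. The same holds for $1,1'$. By \ref{curves}, the three divisors above have degree zero on this curve. Consequently
\[
-W_1\cdot\beta=E_1\cdot\beta=\Delta(01|234)\cdot p_*\beta>0 .
\]
Now apply \ref{compact}(1).
\end{proof}

\section{Symplectic forms on a wall}

\begin{thm}\label{crossing}
Let $L$ be good, and let $Y$, $Z$ and $\Lambda$ be as in \ref{double}. Then $\Lambda$ contains an admissible symplectic form. The form can be chosen to tame the complex structure outside any given neighborhood of $Z$.
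\end{thm}

We begin with the linear algebra that lets a $(2,0)$-form make up for one negative direction of a $(1,1)$-form.

\begin{lem}\label{linear}
Let $\theta$ be a real $(1,1)$-form on a complex vector space, let $\xi,\mu$ be complex linear functionals, and let $b>0$. Suppose that
\begin{enumerate}
\item $\theta[v]+b|\mu(v)|^2>0$ for all $v\ne0$;
\item $b\,\theta[u]\le|\xi(u)|^2$ for some nonzero $u\in\ker\mu$.
\end{enumerate}
Then $\theta+\Re(\xi\wedge\mu)$ is nondegenerate.
\end{lem}

\begin{proof}
Write $\theta(v,w)=\Im h(w,v)$, with $h$ Hermitian and linear in its first argument. Then $h(v,v)=\theta[v]$. Suppose that $v\ne0$ is in the kernel. A complex linear functional with zero real part vanishes, so
\[
i\,h(w,v)=\xi(v)\mu(w)-\xi(w)\mu(v)\qquad\text{for all }w.
\]
Taking $w=v$ gives $h(v,v)=0$. By (1), $z=\mu(v)$ is nonzero.

By (1) again, $h$ is positive definite on $\ker\mu$. Write $v=v_0+ze$, where $v_0\in\ker\mu$, $\mu(e)=1$, and $e$ is $h$-orthogonal to $\ker\mu$. Taking $w=u$ gives $|h(u,v_0)|=|z|\,|\xi(u)|$. The Cauchy--Schwarz inequality and (2) give $h(v_0,v_0)\ge b|z|^2$. But $h(e,e)>-b$ by (1). So $h(v,v)=h(v_0,v_0)+|z|^2h(e,e)>0$, a contradiction.
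\end{proof}

\begin{say}\label{alpha}
Next we construct a $1$-form. Introduce two more special cross-ratios,
\[
\eta_1=\langle1,2,1',0\rangle,\qquad \eta_2=\langle2,1,2',0\rangle .
\]
In a coordinate with $x_1=\infty$ and $x_2=0$ we have $f=x_3/x_0$, and we read off
\begin{equation}\label{conifold}
\zeta_1=f\eta_1,\qquad \eta_2=f\zeta_2 .
\end{equation}
The function $R=|\zeta_1|^2+|\eta_1|^2+|\zeta_2|^2+|\eta_2|^2\colon Y\to[0,\infty]$ is continuous and vanishes on $Z$. On the open set $\{R<\infty\}$ put
\[
\alpha=G\,\frac{df}{f},\qquad G=\frac{\zeta_1+|f|^2\zeta_2}{1+|f|^2}.
\]
With $k=1/f$, the relations \eqref{conifold} give
\[
\alpha=\frac{\eta_1+\bar f\zeta_2}{1+|f|^2}\,df=-\frac{\eta_2+\bar k\zeta_1}{1+|k|^2}\,dk .
\]
So $\alpha$ is a smooth $(1,0)$-form on $\{R<\infty\}$. Writing $G=\zeta_2+(\zeta_1-\zeta_2)/(1+|f|^2)$, we find
\begin{equation}\label{dbar}
\bar\partial\alpha=-2\pi i\,(\zeta_1-\zeta_2)\,\varpi .
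\end{equation}

Let $\chi$ be a smooth function of $R$, equal to $1$ for $R\le1$ and to $0$ for $R\ge2$. Then $\chi\alpha$ is a smooth form on $Y$. Let $\tau=\Re\bar\partial(\chi\alpha)$ be the $(1,1)$-part of $\Re d(\chi\alpha)$.
\end{say}

\begin{lem}\label{tau}
There is $C_1>0$ such that $\tau\ge-C_1\omega_0$ on $T_yY$ for every $y\in W_1\cap W_2$.
\end{lem}

\begin{proof}
By \eqref{dbar} and \ref{W}, at such a point $\tau=\Re(\bar\partial\chi\wedge\alpha)$. This vanishes outside the compact set $\{1\le R\le2\}$. Near a point of that set, one of the pairs $(\zeta_1,\eta_1)$, $(\zeta_2,\eta_2)$ is nonzero, and by \eqref{conifold} the map $f$ is a holomorphic function of that pair. So $f$ and $\chi$ are both smooth functions of special cross-ratios there. Hence $|\alpha(v)|^2$ and $|\bar\partial\chi(v)|^2$ are bounded on that set by a constant times $\omega_0[v]$.
\end{proof}

\begin{say}\label{u}
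Let $Z^\circ=Z\cap p^{-1}(X^\circ)$. At a point of $Z^\circ$, the only component of the divisor of zeros of $\zeta_j$ is $\Delta_{P_j}$, for $j=0,1,2$. So $d\zeta_0,d\zeta_1,d\zeta_2$ are independent there and vanish on $TZ$. As $p|_Z$ is a submersion, $(p,\zeta_0,\zeta_1,\zeta_2)$ is a submersion on an open neighborhood $U$ of $Z^\circ$. We take $U$ inside the given neighborhood of $Z$ and inside $p^{-1}(X^\circ)\cap\{R<1\}\cap\{\zeta_0\ne\infty\}$. Choose a smooth vector field $u$ on $U$ with
\[
dp(u)=0,\qquad d\zeta_0(u)=d\zeta_1(u)=d\zeta_2(u)=1 .
\]
On $U$ the form $\mu=df/f$ is holomorphic, and
\begin{equation}\label{onU}
\Re d(\chi\alpha)=\tau+\Re(\partial G\wedge\mu),\qquad
\mu(u)=0,\qquad \partial G(u)=1,\qquad \tau[u]=0 .
\end{equation}
The last equality follows from \eqref{dbar}. We also have $\varpi[v]\le|\mu(v)|^2$. The divisors $E_j$ lie over $\partial X$ and so miss $U$. Thus $\zeta_j-\zeta_0$ is an equation of $W_j$ on $U$, and its differential vanishes on $u$.
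\end{say}

\begin{proof}[Proof of Theorem \ref{crossing}]
{\sl Step 1: fixed data.} Take $\vartheta,\lambda,K$ from Lemma \ref{rep}. Choose a continuous function $g\colon Y\to[0,1]$, with compact support in $U$, which equals $1$ on $Z\cap p^{-1}(K)$. By Lemmas \ref{rep} and \ref{kernel}, the form $p^*\vartheta+\lambda g\varpi$ is positive on every nonzero $v$ with $\omega_0[v]=0$. By \ref{compact}(2) there is $M\ge1$ with
\begin{equation}\label{M}
M\omega_0+p^*\vartheta+\lambda g\varpi>0 .
\end{equation}

Put $\theta_*=\omega_0+p^*\vartheta$, a form in the class $\Lambda$. By Lemma \ref{ample}, fix $c>0$ and K\"ahler forms $\theta_j$ in $\Lambda-cW_j$ for $j=1,2$. Give $\cO(W_j)$ a Hermitian metric with Chern form $(\theta_*-\theta_j)/c$. Let $w_j$ be the section defining $W_j$, and put $\phi_j=\log\|w_j\|^2$. Then
\begin{equation}\label{pot}
\theta_*+c\,dd^c\phi_j=\theta_j
\end{equation}
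away from $W_j$. On $U$ we have $\phi_j=\log|\zeta_j-\zeta_0|^2+h_j$ with $h_j$ smooth. Hence $\partial\phi_j(u)=\partial h_j(u)$, which is bounded on the support of $g$.

Finally, fix $t>0$ so small that $tC_1\le\frac12$ and $\theta_j+t\tau>0$ for $j=1,2$.

\smallskip
{\sl Step 2: gluing, with a uniform bound.} Let $\varphi$ be any smooth function on $X$, and let $\delta>0$. Put
\[
\phi_0=\varphi\circ p+\log\delta,\qquad \theta_0=\omega_0+p^*(\vartheta+c\,dd^c\varphi),
\]
so that \eqref{pot} also holds for $j=0$. Define
\[
\theta=\theta_*+c\,dd^c\log\bigl(e^{\phi_0}+e^{\phi_1}+e^{\phi_2}\bigr),
\qquad
\rho_j=\frac{e^{\phi_j}}{e^{\phi_0}+e^{\phi_1}+e^{\phi_2}} .
\]
These are smooth on $Y$, and $\theta$ lies in $\Lambda$. Away from $W_1\cup W_2$,
\begin{equation}\label{lse}
\theta=\sum_j\rho_j\theta_j+\frac{ic}{2\pi}\sum_{j<l}\rho_j\rho_l\;
\partial(\phi_j-\phi_l)\wedge\bar\partial(\phi_j-\phi_l).
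\end{equation}
By continuity, $\theta\ge\sum_j\rho_j\theta_j$ on all of $Y$.

Now evaluate \eqref{lse} on $u$. Since $dp(u)=0$, we have $\theta_0[u]=\omega_0[u]$ and $\partial\phi_0(u)=0$. The quantities $\theta_j[u]$ and $\partial\phi_j(u)$ for $j=1,2$ were fixed in Step 1, and are bounded on the support of $g$. By continuity again,
\begin{equation}\label{C2}
\theta[u]\le C_2\quad\text{wherever } g>0,
\end{equation}
with a constant $C_2>0$ which is {\it independent of $\varphi$ and $\delta$}.

\smallskip
{\sl Step 3: choice of $\varphi$ and $\delta$.} Choose $\nu>0$ with
\begin{equation}\label{nu}
\nu M\le\tfrac12,\qquad \nu\lambda C_2\le t^2 .
\end{equation}
Since $L$ is nef, it has smooth representatives $\vartheta'$ with arbitrarily small negative part. By \eqref{M} we can choose one so that
\[
\tfrac12\omega_0+p^*\bigl(\nu\vartheta+(1-\nu)\vartheta'\bigr)+\nu\lambda g\varpi>0 .
\]
Choose $\varphi$ with $\vartheta+c\,dd^c\varphi=\nu\vartheta+(1-\nu)\vartheta'$.

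Consider the three forms $\theta_j+t\tau+\nu\lambda g\varpi$, which do not depend on $\delta$. For $j=1,2$ they are positive on $Y$. For $j=0$ the form is positive at the points of $W_1\cap W_2$, by Lemma \ref{tau} and the inequality $tC_1\le\frac12$. So it is positive on an open neighborhood of $W_1\cap W_2$. Outside that neighborhood, $\rho_0\to0$ uniformly as $\delta\to0$. Averaging the three forms with the weights $\rho_j$, we obtain for small $\delta$
\begin{equation}\label{final}
\theta+t\tau+\nu\lambda g\varpi>0\quad\text{on } Y.
\end{equation}

\smallskip
{\sl Step 4: nondegeneracy.} For $s\ge0$ consider the closed form
\[
\Omega_s=\theta+t\,\Re d(\chi\alpha)+s\varpi .
\]
Its $(1,1)$-part is $\theta+t\tau+s\varpi$. Where $g=0$, this is positive by \eqref{final}. So $\Omega_s$ tames the complex structure there, and is nondegenerate.

Where $g>0$, apply Lemma \ref{linear} to this $(1,1)$-part, with $\mu=df/f$, $\xi=t\,\partial G$ and $b=\nu\lambda$. Condition (1) follows from \eqref{final} and $g\varpi[v]\le|\mu(v)|^2$. For condition (2), we combine \eqref{onU}, \eqref{C2} and \eqref{nu}:
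\[
b\,(\theta+t\tau+s\varpi)[u]=\nu\lambda\,\theta[u]\le t^2=|\xi(u)|^2 .
\]
Thus $\Omega_s$ is symplectic for every $s\ge0$.

For $s=\nu\lambda$, the form $\Omega_s$ tames the complex structure everywhere, by \eqref{final}. The segment from it to any K\"ahler form consists of taming forms. Hence $\Omega_0$ is admissible, and its class is $\Lambda$.
\end{proof}

\section{The symplectic cone of $\Mb_{0,n}$}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Let $m=n_0$. Take $L$ from Lemma \ref{wall}, with null class $\gamma$. For $n\ge m+3$, choose any partition as in \ref{double}, and take $\omega'=0$. Special cross-ratios are constant on $\iota(X)$, so
\[
\Lambda\cdot\iota_*\gamma=L\cdot\gamma=0 .
\]
Since $\iota_*\gamma$ is a nonzero element of $\NE(Y)$, the class $\Lambda-\delta\kappa$ is not nef for any $\delta>0$. It is therefore negative on some complex curve.

By Theorem \ref{crossing}, $\Lambda$ contains an admissible symplectic form. Nondegeneracy is an open condition, so $\Lambda-\delta\kappa$ contains one for small $\delta$. By Theorem \ref{A}, this class is $\Theta(\br,\ve)$ for some $(\br,\ve)\in\cF_n$, and $Y=\fM_{\br,\ve}$.
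\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(3)]
Since $n\ge2m+4$ and $\br^0$ is off the walls, the $m+2$ smallest sides of $\br^0$ form a short set. Divide this set into the three pairs $P_0,P_1,P_2$ and $m-4$ singletons. Let $P_3$ be its complement, which is long. Then $\pi_{\br^0}$ is constant on $\iota(X)$.

Take $\omega'=a\,\pi_{\br^0}^*\omega_{\br^0}$ in \eqref{omega0}, with $a>0$, and call the resulting class $\Lambda_a$. Again $\Lambda_a\cdot\iota_*\gamma=0$. As above, $a^{-1}\Lambda_a$ is a limit of classes which are not nef and contain admissible symplectic forms.

As $a\to\infty$, the class $a^{-1}\Lambda_a$ tends to $\pi_{\br^0}^*[\omega_{\br^0}]$, which is $\Theta(\br^0,\ve^0)$ by Proposition \ref{blowup}. So there are lengths $(\br,\ve)$ as in (2) arbitrarily close to $(\br^0,\ve^0)$. For these, $\br$ has the same short sets as $\br^0$, and $\epsilon_J$ is close to $0$ for short $J$. By Lemma \ref{lengths}, $\epsilon_J>0$ for $|J|\ge3$. Hence $(\br,\ve)$ is legal.
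\end{proof}

\begin{rem}
Theorem \ref{B} decides whether $\cS_n=\cK_n$ for every $n$ other than $n_0$, $n_0+1$ and $n_0+2$. The word K\"ahler always refers here to the usual complex structure of $\Mb_{0,n}$. We do not claim that the stratum $Z$ is symplectic for the forms of Theorem \ref{crossing}. In particular, although the forms in Theorem \ref{B}(3) have the class of an iterated symplectic blowup of $M_\br$, we do not claim that they are such blowups.
\end{rem}

We now have $\cK_n\subsetneq\cS_n\subset\cF_n$ for all large $n$. So a complex curve of negative degree need not obstruct a symplectic form, whereas an F-curve always does. This leaves a symplectic version of the F-conjecture, which we have neither proved nor disproved.

\begin{prob}
Is $\cS_n=\cF_n$ for every $n$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Al} V. Alexeev, {\it The F-conjecture is false}, preprint (2026), arXiv:2612.44920.

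\bibitem{AS} V. Alexeev and D. Swinarski, {\it Nef divisors on $\overline M_{0,n}$ from GIT}, arXiv:0812.0778.

\bibitem{Cho} Y. Cho, {\it Hard Lefschetz property of symplectic structures on compact K\"ahler manifolds}, arXiv:1403.1418.

\bibitem{DP} J.-P. Demailly and M. P\u aun, {\it Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. {\bf 159} (2004), 1247--1274.

\bibitem{Dr} T. Dr\u aghici, {\it The K\"ahler cone versus the symplectic cone}, Bull. Math. Soc. Sci. Math. Roumanie {\bf 42} (1999), 41--49.

\bibitem{FM} M. Fedorchuk and A. Mellit, {\it Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434.

\bibitem{FO} K. Fukaya and K. Ono, {\it Arnold conjecture and Gromov--Witten invariant}, Topology {\bf 38} (1999), 933--1048.

\bibitem{GHP} L. Gerritzen, F. Herrlich and M. van der Put, {\it Stable $n$-pointed trees of projective lines}, Indag. Math. {\bf 50} (1988), 131--163.

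\bibitem{GKM} A. Gibney, S. Keel and I. Morrison, {\it Towards the ample cone of $\overline M_{g,n}$}, J. Amer. Math. Soc. {\bf 15} (2002), 273--294.

\bibitem{Hu} Y. Hu, {\it Moduli spaces of stable polygons and symplectic structures on $\Mb_{0,n}$}, Compositio Math. {\bf 118} (1999), 159--187; arXiv:dg-ga/9701011.

\bibitem{KM} M. Kapovich and J. Millson, {\it The symplectic geometry of polygons in Euclidean space}, J. Differential Geom. {\bf 44} (1996), 479--513.

\bibitem{Ka} M. Kapranov, {\it Chow quotients of Grassmannians I}, Adv. Soviet Math. {\bf 16}, Part 2 (1993), 29--110.

\bibitem{Ke} S. Keel, {\it Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. {\bf 330} (1992), 545--574.

\bibitem{KMc} S. Keel and J. McKernan, {\it Contractible extremal rays on $\overline M_{0,n}$}, Handbook of Moduli, Vol.~II, International Press, 2013, 115--130.

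\bibitem{Kl} A. Klyachko, {\it Spatial polygons and stable configurations of points in the projective line}, Algebraic Geometry and its Applications (Yaroslavl', 1992), Vieweg, 1994, 67--84.

\bibitem{LT} J. Li and G. Tian, {\it Virtual moduli cycles and Gromov--Witten invariants of general symplectic manifolds}, Topics in Symplectic $4$-Manifolds, International Press, 1998, 47--83.

\bibitem{LU} T.-J. Li and M. Usher, {\it Symplectic forms and surfaces of negative square}, J. Symplectic Geom. {\bf 4} (2006), 71--91.

\bibitem{MM} A. Mandini and A. Massarenti, {\it Mori theory and symplectic reduction for polygons and quivers}, arXiv:2608.20930.

\bibitem{Wi} P. M. H. Wilson, {\it Symplectic deformations of Calabi--Yau threefolds}, arXiv:alg-geom/9707007.

\bibitem{Wo} S. Wolpert, {\it On the homology of the moduli space of stable curves}, Ann. of Math. {\bf 118} (1983), 491--523.

\end{thebibliography}

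\end{document}
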